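\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\selectfont Sh}}
\newcommand{\Ba}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\selectfont B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_\mathrm{m}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\ob}{\mathit{ob}}
\newcommand{\Pgen}{P_{\mathrm{gen}}}
\newcommand{\EM}{E^{\mathcal{M}}}
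\newcommand{\sExt}{\mathscr{E}\mathit{xt}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\pr}{pr}

\title{On the exact order of the elementary obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth proper geometrically integral variety over a field $k$ with separable closure $\kbar$. If $X$ carries a $0$-cycle of degree $1$, then two invariants of $X$ are trivial. One is the elementary obstruction $\ob(X)$ of Colliot-Th\'el\`ene and Sansuc \cite{CS}, the class of $\kbar(X)^\star$ as an extension of Galois modules of $\kbar(X)^\star/\kbar^\star$ by $\kbar^\star$. The other is the generic period $\Pgen(X)$. Each dense open subset $U\subseteq X$ has an Albanese torsor $\Alb^1_{U/k}$ under a semi-abelian variety $\Alb^0_{U/k}$. The period $P(U)$ is the order of this torsor, and $\Pgen(X)$ is the largest of these periods.

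Wittenberg proved that the order of $\ob(X)$ divides $\Pgen(X)$ \cite[Theorem~2.2]{W}. He showed that the two invariants are trivial simultaneously over $p$-adic and real closed fields, and over number fields when the Picard variety of $X$ has finite Tate--Shafarevich group. Over fields of dimension $\leq1$, by contrast, $\ob(X)$ always vanishes. To reach an equality in general, he replaced Galois modules with sheaves on the category of all smooth $k$-schemes \cite[Corollary~4.2.4]{W}.

In this paper we turn the divisibility into an equality in two ways, over every perfect field $k$. First, we compute the order of $\ob(X)$. It is the order of $\Alb^1_{U/k}$, for small $U$, modulo the largest divisible group of torsors on which all Tate pairings vanish (Theorem~\ref{thformula}). Second, we show that the gap between the two invariants disappears after adjoining one variable:
\[
\Pgen(X)=\text{order of }\ob(X\otimes_k k(t))
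\]
(Theorem~\ref{thkt}). In characteristic $p$ this includes the $p$-primary part. Over imperfect fields we prove both equalities only up to a power of $p$, and we do not know whether they hold exactly.

Borovoi, Colliot-Th\'el\`ene and Skorobogatov \cite[\S2.1]{BCS} asked whether the vanishing of $\ob(X)$ survives extensions of scalars. Esnault and Wittenberg \cite[\S3]{EW} gave a counterexample. Over perfect fields, Theorem~\ref{thkt} decides the question for every $X$: the vanishing survives all extensions if and only if $\Pgen(X)=1$, and it is enough to test $k(t)$.

There are two further applications in \S\ref{secapp}. Over a number field, if $X$ has an adelic point, then $\ob(X)=0$ if and only if the locally constant algebraic Brauer classes give no Brauer--Manin obstruction (Theorem~\ref{thnf}). This was asked in \cite{BCS} and proved in \cite[Theorem~3.3.1]{W} assuming the finiteness of a Tate--Shafarevich group. We need no such assumption. We also give a negative answer to the question of \cite[Remark~2.6]{W}: the inclusion $\kbar^\star\subset\kbar[U]^\star$ may have an equivariant retraction for every $U$ although $\ob(X)\neq0$ (Theorem~\ref{thsplit}).

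The Tate pairing was used to study $\ob(X)$ over local fields in \cite{vH} and \cite{BCS}. Divisible subgroups enter the subject in \cite{HS3} and \cite{EW}. In particular, it follows from \cite{HS3} that in characteristic $0$ the class of $\Alb^1_{X/k}$ lies in a divisible subgroup if $\ob(X)=0$. Theorem~\ref{thformula} combines these two necessary conditions into an exact criterion, and its proof relies on \cite[\S4]{W}. The difficulty in Theorem~\ref{thkt} is that finite extensions of $k(t)$ only see curves, while an abelian variety need not be a direct factor of a Jacobian (see \cite{Vo} and \cite{EGS}). Curves therefore detect a torsor only up to a bounded multiple. We remove this multiple by a specialisation argument away from the characteristic, and by a reciprocity law on $\P^1$ at the characteristic.

\bigskip
\noindent\emph{Notation.}
We write $\Gamma=\Gal(\kbar/k)$, $\Xbar=X\otimes_k\kbar$, and $X_K=X\otimes_kK$ for an extension $K/k$. The characteristic exponent of $k$ is $p$. Galois modules are discrete, and cohomology is \'etale unless stated otherwise. The largest divisible subgroup of an abelian group $E$ is $E_\dv$. Curves are smooth, projective and geometrically connected. For a semi-abelian variety $G$, we denote by $T$ its maximal torus, by $A$ the abelian variety $G/T$, by $B$ the dual of $A$, and by $M=[\widehat T\to B]$ the dual $1$-motive, placed in degrees $-1$ and $0$.

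\section{The elementary obstruction and the Tate pairing}

Let $G$ be a semi-abelian variety over $k$. For a $k$-scheme $S$, a point $b\in B(S)$ defines an extension of $A_S$ by $\Gm$. Its coboundary gives the Tate pairing
\[
H^1(S,A)\times B(S)\longrightarrow H^2(S,\Gm),\qquad(\alpha,b)\longmapsto\langle\alpha,b\rangle,
\]
which is bilinear and functorial in $S$. Let $N(k,G)\subseteq H^1(k,G)$ be the group of classes whose image $\alpha\in H^1(k,A)$ satisfies $\langle\alpha,b\rangle=0$ in $\Br(L)$ for all finite separable extensions $L/k$ and all $b\in B(L)$.

\begin{theorem}\label{thformula}
Let $X$ be a smooth proper geometrically integral variety over $k$. Let $U\subseteq X$ be a dense open subset with $\NS(U\otimes_k\kbar)=0$, and let $G=\Alb^0_{U/k}$. If $k$ is perfect, the order of $\ob(X)$ is equal to the order of the class of $\Alb^1_{U/k}$ in
\[
H^1(k,G)/N(k,G)_\dv.
\]
If $k$ is imperfect, the two orders have the same prime-to-$p$ part.
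\end{theorem}

Such open subsets exist, and for them the order of $\Alb^1_{U/k}$ in $H^1(k,G)$ is $\Pgen(X)$ \cite[Lemma~3.1.1]{W}. Over a $p$-adic field, Tate duality gives $N(k,A)=0$, hence $N(k,G)_\dv=0$. Over a perfect field of dimension $\leq1$, the group $N(k,G)=H^1(k,G)$ is divisible. The theorem thus explains both of the extreme behaviours found in \cite{W}.

For the proof we express $\ob(X)$ through a homomorphism defined on $H^1(k,G)$. Let $\Sh$ be the category of \'etale sheaves of abelian groups on smooth $k$-schemes. We have $\sExt^i(M,\Gm)=0$ for $i\leq0$. By \cite[Theorem~4.2.2 and \S4.4]{W}, there is an isomorphism $G\simeq\sExt^1(M,\Gm)$ which is functorial in $G$ and is the Barsotti--Weil isomorphism when $G=A$. The local-to-global spectral sequence therefore gives an exact sequence
\begin{equation}\label{eqeta}
0\longrightarrow H^1(k,G)\xrightarrow{\ \eta\ }\Ext^2_\Sh(M,\Gm)\longrightarrow H^0(k,\sExt^2(M,\Gm)).
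\end{equation}
The exact functor of $\kbar$-points induces a map $\rho\colon\Ext^2_\Sh(M,\Gm)\to\Ext^2_\Gamma(M(\kbar),\kbar^\star)$. We set
\[
\eps=\rho\circ\eta\colon H^1(k,G)\longrightarrow\Ext^2_\Gamma(M(\kbar),\kbar^\star).
\]
This map is functorial in $G$. For $G=A$ it is induced by the Poincar\'e biextension. So if $L/k$ is separable algebraic and $b\in B(L)$ is viewed as a $\Gal(\kbar/L)$-equivariant map $\Z\to B(\kbar)$, then
\begin{equation}\label{eqeval}
b^\star\eps(\alpha)=\pm\langle\alpha,b\rangle\quad\text{in }\Br(L).
\end{equation}

Wittenberg attaches to $U$ a $2$-extension $\EM(U)$ of $M$ by $\Gm$, obtained from the sequence of rational functions, divisors and divisor classes on $X$ \cite[\S4.1]{W}. The next proposition is essentially a restatement of his results. For abelian varieties, compare \cite[Proposition~2.1]{Sk2}.

\begin{proposition}\label{propeps}
In the situation of Theorem~\ref{thformula}, over any field $k$, the class $\eta([\Alb^1_{U/k}])$ is the class of $\EM(U)$ up to sign, and $\eps([\Alb^1_{U/k}])$ has the same order as $\ob(X)$.
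\end{proposition}

\begin{proof}
Let $\Gm[1]\to Z\to M\xrightarrow{u}\Gm[2]$ be the distinguished triangle defined by $\EM(U)$. Consider the sheaf of isomorphisms from the triangle defined by $\EM(G)$ to this one which induce the identity on $\Gm$ and on $M$. By \cite[Theorem~4.2.3]{W}, it is a $G$-torsor with class $\pm[\Alb^1_{U/k}]$. The triangle defined by $\EM(G)$ is split, since $G(k)\neq\varnothing$ \cite[Proposition~4.1.6]{W}. Our sheaf is therefore the sheaf of sections of $Z\to M$, that is, the fibre over the identity in the exact sequence
\[
0\longrightarrow\sExt^1(M,\Gm)\longrightarrow\sExt^0(M,Z)\longrightarrow\sExt^0(M,M).
\]
So $u$ is locally trivial. Up to sign, the class of this fibre is the preimage of $u$ in \eqref{eqeta}. This proves the first assertion.

Let $F=X\setminus U$. Then $M(\kbar)=[\Div^0_F(\Xbar)\to\Pic^0(\Xbar)]$ by \cite[Theorem~A.4]{W}. As $\NS(U\otimes_k\kbar)=0$, this complex is quasi-isomorphic to $[\Div_F(\Xbar)\to\Pic(\Xbar)]$. We get an exact sequence
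\[
\Ext^1_\Gamma(\Div_F(\Xbar),\kbar^\star)\longrightarrow\Ext^2_\Gamma(M(\kbar),\kbar^\star)\longrightarrow\Ext^2_\Gamma(\Pic(\Xbar),\kbar^\star),
\]
whose first term vanishes by Hilbert's Theorem~90. By construction, the second map sends $\rho(u)$ to the class of
\[
0\to\kbar^\star\to\kbar(X)^\star\to\Div(\Xbar)\to\Pic(\Xbar)\to0.
\]
This class has the same order as $\ob(X)$ (see \cite[Proposition~2.2.4]{CS} and \cite[\S4]{W}).
\end{proof}

We shall often use the following observation. If $T$ is split by an extension of degree $d$, then $d$ kills $H^1(k,T)=\Ext^1_\Gamma(\widehat T,\kbar^\star)$. Consequently,
\begin{equation}\label{eqtorus}
\begin{gathered}
d\text{ kills the kernels of }\ H^1(k,G)\to H^1(k,A)\\
\text{and of }\ \Ext^2_\Gamma(M(\kbar),\kbar^\star)\to\Ext^2_\Gamma(B(\kbar),\kbar^\star).
\end{gathered}
\end{equation}

\begin{proposition}\label{propker}
Over any field $k$ we have $N(k,G)_\dv\subseteq\Ker(\eps)\subseteq N(k,G)$, and $\Ker(\eps)$ is $\ell$-divisible for every prime $\ell\neq p$. If $k$ is perfect, then $\Ker(\eps)=N(k,G)_\dv$.
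\end{proposition}

\begin{proof}
The second inclusion follows from \eqref{eqeval}.

Let us prove the first one. The group $\eps(N(k,G)_\dv)$ is divisible. By \eqref{eqtorus} it is zero as soon as its image in $\Ext^2_\Gamma(B(\kbar),\kbar^\star)$ is zero, so we may assume $G=A$. Given $\alpha_1\in N(k,A)_\dv$, choose classes $\alpha_n\in N(k,A)$ with $\alpha_n=(n+1)\alpha_{n+1}$ for all $n\geq1$. The module $V=B(\kbar)\otimes\Q$ is the direct limit of copies of $B(\kbar)$, the $n$th copy mapping to $V$ by $b\mapsto b/n!$. The telescope exact sequence
\[
0\to\bigoplus_nB(\kbar)\to\bigoplus_nB(\kbar)\to V\to0
\]
provides a class $x\in\Ext^2_\Gamma(V,\kbar^\star)$ whose pullback to the $n$th copy is $\eps(\alpha_n)$ for every $n$. We claim that $x=0$.

For $L/k$ finite Galois and $b\in B(L)$, consider the map $\Q[\Gal(L/k)]\to V$ sending $1$ to $b$. The direct sum of all these maps is onto. It has a section, because discrete $\Q[\Gamma]$-modules are semisimple. It therefore suffices to show that $x$ pulls back to $0$ in each of the groups
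\[
\Ext^2_\Gamma(\Q[\Gal(L/k)],\kbar^\star)=\Ext^2_{\Gal(\kbar/L)}(\Q,\kbar^\star).
\]
By the telescope sequence for $\Q=\bigcup\frac1{n!}\Z$ and Hilbert's Theorem~90, this group embeds into $\prod_n\Br(L)$. The components of the pullback of $x$ are the classes $\pm\langle\alpha_n,b\rangle$, which vanish. Hence $x=0$, and $\eps(\alpha_1)=0$.

Next let $\ell\neq p$. There is a distinguished triangle $\Lambda\to M\xrightarrow{\ell}M\to\Lambda[1]$, where $\Lambda$ is a finite \'etale group killed by $\ell$. It yields exact sequences
\[
\Ext^1(\Lambda,\Gm)\to\Ext^2(M,\Gm)\xrightarrow{\ \ell\ }\Ext^2(M,\Gm)\to\Ext^2(\Lambda,\Gm)
\]
both in $\Sh$ and in Galois modules. In both categories the outer terms are the Galois cohomology groups of the Cartier dual of $\Lambda$. Let $\alpha\in\Ker(\eps)$ and $u=\eta(\alpha)$. Comparing the right-hand terms shows that $u=\ell u'$ for some $u'$. Then $\rho(u')$ is killed by $\ell$. Comparing the left-hand terms, we can modify $u'$ so that $\rho(u')=0$. Finally $\sExt^1(\Lambda,\Gm)=0$, so $\sExt^2(M,\Gm)$ has no $\ell$-torsion. By \eqref{eqeta}, we have $u'=\eta(\alpha')$ for some $\alpha'$. Thus $\alpha=\ell\alpha'$ with $\alpha'\in\Ker(\eps)$.

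Suppose that $k$ is perfect and $p>1$. Then $p$ acts bijectively on $\kbar^\star$, so $\Ker(\eps)$ contains the $p$-primary part of $H^1(k,G)$. This part is divisible, since $G(\kbar)$ is divisible and $\Gamma$ has $p$-cohomological dimension $\leq1$. Hence $\Ker(\eps)$ is divisible for every perfect $k$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thformula}]
By Proposition~\ref{propeps}, the order of $\ob(X)$ is the order of $[\Alb^1_{U/k}]$ modulo $\Ker(\eps)$. By Proposition~\ref{propker}, the torsion groups $\Ker(\eps)$ and $N(k,G)_\dv$ have the same prime-to-$p$ part, and they are equal if $k$ is perfect.
\end{proof}

\section{The elementary obstruction over $k(t)$}

Throughout this section $K=k(t)$.

\begin{theorem}\label{thkt}
Let $X$ be a smooth proper geometrically integral variety over $k$. If $k$ is perfect, the order of $\ob(X_K)$ is equal to $\Pgen(X)$. If $k$ is imperfect, these two integers have the same prime-to-$p$ part.
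\end{theorem}

The variable cannot be dispensed with, as curves of genus $1$ without rational points over $\mathbf{C}((u))$ show \cite[Theorem~3.4.1]{W}.

\begin{corollary}\label{corext}
If $k$ is perfect, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\ob(X_F)=0$ for every field extension $F/k$;
\item[(ii)] $\ob(X_{k(t)})=0$;
\item[(iii)] $\Pgen(X)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thkt}. The Albanese torsor of $U$ and the condition $\NS(U\otimes_k\kbar)=0$ are preserved by separable extensions of scalars \cite[Corollary~A.5]{W}. Hence (iii) implies (i) by Proposition~\ref{propeps}.
\end{proof}

By the same compatibility and by Proposition~\ref{propeps} over $K$, Theorem~\ref{thkt} follows from the next statement, applied to the multiples of $[\Alb^1_{U/k}]$.

\begin{theorem}\label{thinj}
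Let $G$ be a semi-abelian variety over $k$, and let $\alpha\in H^1(k,G)$ satisfy $\eps(\alpha_K)=0$. Then the order of $\alpha$ is a power of $p$. If $k$ is perfect, then $\alpha=0$.
\end{theorem}

The rest of this section proves Theorem~\ref{thinj}. We may treat the primary components of $\alpha$ separately. We may also assume that $k$ is infinite, since otherwise $H^1(k,G)=0$ by Lang's theorem.

\subsection{Preliminaries}

Let $C$ be a curve. A morphism $b\colon C\to B$ induces $b^\star\colon A(\kbar)\to\Pic(\Cbar)$. A morphism $a$ from $C$ to an abelian variety $A_1$ induces the summation map $a_\star\colon\Pic(\Cbar)\to A_1(\kbar)$. For $\alpha\in H^1(k,A)$, the definition of the Tate pairing shows that
\begin{equation}\label{eqcurve}
\Br(C)\to H^1(k,\Pic(\Cbar))\quad\text{sends}\quad\langle\alpha,b\rangle\quad\text{to}\quad\pm b^\star\alpha.
\end{equation}

\begin{lemma}\label{lemcurve}
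There exist a curve $C$, morphisms $b\colon C\to B$ and $a\colon C\to A$, and an integer $m\geq1$ such that $a_\star\circ b^\star=m$. For any extension $F/k$, every $\alpha\in H^1(F,A)$ with $\langle\alpha,b\rangle=0$ in $\Br(F(C))$ is killed by $m$.
\end{lemma}

\begin{proof}
The abelian variety $B$ is a quotient of the Jacobian $J$ of a curve $C$ \cite[Theorem~10.1]{Mi2}. Choose a divisor $D_0$ of degree $\delta>0$ on $C$, and define $j\colon C\to J$ by $c\mapsto[\delta c-D_0]$. Let $b$ be the composition of $j$ with $J\to B$. Then $b^\star\colon A\to J$ has finite kernel. By Poincar\'e's reducibility theorem, there is a homomorphism $u\colon J\to A$ such that $u\circ b^\star$ is a positive integer. Take $a=u\circ j$, so that $a_\star=\delta u$ on $J$. The last assertion follows from \eqref{eqcurve}, since $\Br(C_F)$ embeds into $\Br(F(C))$.
\end{proof}

\subsection{Classes of order prime to $p$}

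The next lemma uses the familiar method of moving $0$-cycles on an open curve within their class in the relative Picard group.

\begin{lemma}\label{lemspec}
Let $V\subseteq\A^1_k$ be open and let $t_0\in V(k)$. Let $\gamma\in H^1(V,A)$ have finite order prime to $p$. If $\gamma_K\in N(K,A)$, then $m\gamma(t_0)=0$, where $m$ is as in Lemma~\ref{lemcurve}.
\end{lemma}

\begin{proof}
Let $L=k(C)$ and $\beta=\langle\gamma,b\rangle\in\Br(V_L)$. By Lemma~\ref{lemcurve}, it suffices to show that $\beta(t_0)=0$ in $\Br(L)$.

Let $x$ be a closed point of $V_L$ whose coordinate is transcendental over $k$. Then $L(x)$ is a finite extension of $K$, and $\beta(x)=\langle\gamma_K,b\rangle$. Some multiple $p^sb$ is defined over the separable closure of $K$ in $L(x)$. Hence $p^s\beta(x)=0$, and so $\beta(x)=0$.

After shrinking $V$, we may assume that its complement in $\A^1_k$ is defined by a monic polynomial $\pi$ of degree $r\geq1$. Choose $u\in L$ transcendental over $k$ and put
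\[
g=\frac{(t-t_0)(t-u)^r}{(t-t_0)(t-u)^r+\pi(t)}\in L(t)^\star.
\]
This function takes the value $1$ at every point of $\P^1_L\setminus V_L$, and it has a simple zero at $t_0$. All its other zeros and poles are transcendental over $k$. Indeed, if a root $\theta$ of the denominator were algebraic over $k$, the transcendence of $u$ would force $\theta=t_0$, whereas $\pi(t_0)\neq0$.

Lift $\beta$ to $H^2(V_L,\mu_n)$ with $n$ prime to $p$, and consider $(g)\cup\beta\in H^3(L(t),\mu_n^{\otimes2})$. Its residue at a point $x\in V_L$ is $\ord_x(g)\beta(x)$. Its residues outside $V_L$ vanish because $g=1$ there. The reciprocity law on $\P^1_L$ \cite[Proposition~2.2]{Ro} now gives
\[
0=\sum_{x\in V_L}\ord_x(g)\cores_{L(x)/L}\beta(x)=\beta(t_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thinj} for classes of $\ell$-power order, $\ell\neq p$]
Let $d$ be as in \eqref{eqtorus}, and let $\ell^j$ be the largest power of $\ell$ dividing $md$. By Proposition~\ref{propker} over $K$, we can write $\alpha_K=\ell^j\alpha'$, where $\alpha'\in N(K,G)$ has $\ell$-power order. The class $\alpha'$ extends to a class of $\ell$-power order over a dense open subset $V\subseteq\A^1_k$ on which the relation $\alpha=\ell^j\alpha'$ still holds. Choose $t_0\in V(k)$. By Lemma~\ref{lemspec} and \eqref{eqtorus}, the class $\alpha'(t_0)$ is killed by $md$, hence by $\ell^j$. Therefore $\alpha=\ell^j\alpha'(t_0)=0$.
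\end{proof}

\subsection{Classes of $p$-power order}

Now let $k$ be perfect of characteristic $p>0$, and let $n$ be a power of $p$. On any abelian variety $A$, multiplication by $n$ factors as
\begin{equation}\label{eqfactor}
A\xrightarrow{\ i\ }A'=A/A[n]^0\xrightarrow{\ q\ }A.
\end{equation}
Here $i$ is purely inseparable, hence bijective on $\kbar$-points. The isogeny $q$ is \'etale, its kernel $H$ is a free $\Z/n$-module, and $i\circ q=n$. Let $B'$ be the dual of $A'$.

The divisibility argument used above is no longer available, because $K$ is imperfect. The following proposition replaces it.

\begin{proposition}\label{propp}
Let $C$ be a curve, let $A_1$ be an abelian variety, and let $b\colon C\to B'$ and $a\colon C\to A_1$ be morphisms. Assume that $\varphi=a_\star\circ b^\star\colon A'(\kbar)\to A_1(\kbar)$ vanishes on $H$. If $\alpha'\in H^1(k,A')$ satisfies $\eps(q(\alpha')_K)=0$, then $\varphi(\alpha')=0$ in $H^1(k,A_1)$.
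\end{proposition}

\begin{proof}[End of the proof of Theorem~\ref{thinj}]
Let $\alpha$ have $p$-power order. As $T(\kbar)$ is uniquely $p$-divisible, we may assume $G=A$. Write the integer of Lemma~\ref{lemcurve} as $m=m'n$, with $n$ a power of $p$ and $m'$ prime to $p$. Since $H^2(k,H)=0$, we have $\alpha=q(\alpha')$ for some $\alpha'\in H^1(k,A')$.

For large $r$, the relative Frobenius $F^r\colon A\to A_1=A^{(p^r)}$ factors as $j\circ i$ for some $j\colon A'\to A_1$. Twist the data of Lemma~\ref{lemcurve} by Frobenius, and compose the twisted morphism $b$ with the dual of $j$. This gives data as in Proposition~\ref{propp} with
\[
\varphi=mj=m'\,j\circ i\circ q=m'F^r\circ q.
\]
This map vanishes on $H$, so $m'F^r(\alpha)=0$. As $F^r$ is bijective on $\kbar$-points, we conclude that $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propp}]
Choose a finite separable morphism $C\to\P^1_k$, and embed $L=k(C)$ into a separable closure $K^s\supset\kbar$ of $K$. Let $\Gamma_K=\Gal(K^s/K)$. If $P$ is a Galois module over an intermediate field $F$, we write $P(F)$ for its invariants. Put
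\[
\nu=K^{s\star}/(K^{s\star})^n,\qquad H^\vee=\Hom(H,\Z/n),\qquad Q=H^\vee\otimes\nu.
\]
As $K^{s\star}$ has no $p$-torsion, we have $\nu(F)=F^\star/F^{\star n}$ and $H^1(F,\nu)=\Br(F)[n]$.

We shall use the following consequence of \cite[Ch.~IX, Theorems~8 and~9]{Se}.
\begin{itemize}
\item[($*$)] Let $\Delta$ be a finite group and $\Lambda$ a $\Delta$-module. Suppose that $\Lambda$, $H^1(\Delta',\Lambda)$ and $H^2(\Delta',\Lambda)$ have no $p$-torsion, for every subgroup $\Delta'\subseteq\Delta$. Then $P\otimes\Lambda$ is cohomologically trivial for every $\Z/n[\Delta]$-module $P$.
\end{itemize}
For example, let $F$ be $\kbar(t)$, $\kbar(C)$, or the fraction field of a strict henselisation of one of these curves at a closed point. Such a field has dimension $\leq1$. Let $P$ be a finite Galois module over $F$ which is free over $\Z/n$. Then ($*$) shows that $H^1(F,P\otimes\nu)=0$. It also shows that every element of $(P\otimes\nu)(F)$ is a norm from $P\otimes F'^\star$, for any finite Galois extension $F'/F$ splitting $P$.

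\medskip
\emph{Step 1: an extension of $Q$ by $\nu$.}
The dual isogeny $B\to B'$ has kernel $H^D=\Hom(H,\mu_n)$. Flat cohomology over $K^s$ gives an exact sequence of $\Gamma_K$-modules
\[
0\longrightarrow B(K^s)\longrightarrow B'(K^s)\xrightarrow{\ \kappa\ }Q\longrightarrow0.
\]
By hypothesis, $\eps(\alpha'_K)$ restricts to $0$ on $B(K^s)$. It therefore comes from $\Ext^2_{\Gamma_K}(Q,K^{s\star})$.

This group equals $\Ext^1_{\Z/n[\Gamma_K]}(Q,\nu)$. Indeed, the terms of an injective resolution of $K^{s\star}$ are divisible. Their $n$-torsion subgroups thus form a complex of injective $\Z/n[\Gamma_K]$-modules whose only cohomology is $\nu$, in degree $1$. We obtain an extension of $\Z/n[\Gamma_K]$-modules
\[
0\to\nu\to E\to Q\to0.
\]
For a finite Galois module $P$ over $F$, free over $\Z/n$, it defines a coboundary map
\[
\psi\colon(P\otimes Q)(F)\longrightarrow H^1(F,P\otimes\nu).
\]
These maps are functorial in $P$ and commute with restriction and corestriction. By \eqref{eqeval},
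\begin{equation}\label{eqpsi}
\psi(\kappa(b'))=\pm\langle\alpha',b'\rangle\quad\text{for all }b'\in B'(F).
\end{equation}

\medskip
\emph{Step 2: $\psi$ vanishes on integral elements.}
Let $O$ be the henselisation of $\P^1_k$ or of $C$ at a closed point, with fraction field $F$ and residue field $k_0$. Suppose that $P$ is unramified. Call an element of $(P\otimes Q)(F)$ \emph{integral} if it lies in $P\otimes H^\vee\otimes O^{\sh\star}$. We claim that
\begin{equation}\label{eqlocal}
H^1(k_0,P\otimes O^{\sh\star})=0,\quad\text{and $\psi$ vanishes on integral elements.}
\end{equation}

Let $O'/O$ be a finite \'etale Galois extension, with residue field $k'$. The Brauer group of a henselian local ring is that of its residue field, and the Brauer group of a perfect field has no $p$-torsion. So ($*$) applies to $\Lambda=O'^\star$. This proves the first claim. It also shows that an integral element is a norm from $P\otimes H^\vee\otimes O'^\star$, for some $O'$ splitting $P$ and $H$.

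It thus suffices to show that $\psi(y)=0$ for $y\in H^\vee\otimes O'^\star=H^1_{\mathrm{fppf}}(O',H^D)$. We have $H^1_{\mathrm{fppf}}(k',H^D)=0$ because $k'$ is perfect, and $H^1(O',B)\to H^1(k',B)$ is injective by Hensel's lemma. Hence $y$ maps to $0$ in $H^1(O',B)$, so that $y=\kappa(b')$ for some $b'\in B'(O')$. By \eqref{eqpsi}, $\psi(y)$ lies in $\Br(O')[n]=\Br(k')[n]=0$.

\medskip
\emph{Step 3: residues and reciprocity.}
Let $A_1\xrightarrow{i_1}A_1'\xrightarrow{q_1}A_1$ be the factorisation \eqref{eqfactor} for $A_1$, and let $H_1=\Ker(q_1)$. Let $\mathscr N$ be the \'etale sheaf on $C$ of pairs $(x,j)$, where $x$ is a local morphism to $A'_1$, $j\in\Z$, and $q_1\circ x=ja$. It is a locally constant extension of $\Z$ by $H_1$. Thus $W=\mathscr N/n\mathscr N$ is an extension of $\Z/n$ by $H_1$.

Write $\Ind$ for induction from $L$ to $K$. Let $W_0$ be the pushout of $\Ind W$ along the trace map $\Ind H_1\to H_1$. It is an extension of $\Ind\Z/n$ by $H_1$. Consider the $\Gamma$-module
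\[
Y=(W_0\otimes\nu)(\kbar(t)).
\]
By the vanishing of $H^1$ noted after ($*$), $Y$ is the pushout of $(W\otimes\nu)(\kbar(C))$ along the norm map $H_1\otimes\kbar(C)^\star\to H_1\otimes\kbar(t)^\star$. In particular there is an exact sequence
\[
0\longrightarrow H_1\otimes\kbar(t)^\star\longrightarrow Y\xrightarrow{\ \pr\ }\kbar(C)^\star/\kbar(C)^{\star n}\longrightarrow0.
\]
The same description holds over the strict henselisation of $\P^1$ at any $v\in\P^1(\kbar)$.

Let $R_v$ be the quotient of $\bigoplus_{w|v}W_w$ by the subgroup of families $(h_w)$ with $h_w\in H_1$ and $\sum h_w=0$. Here $w$ runs over the points of $C(\kbar)$ above $v$, and $W_w$ is the stalk. The group $R_v$ is an extension of $\bigoplus_{w|v}\Z/n$ by $H_1$. Since $W$ is unramified, $\ord_w$ induces a map $(W\otimes\nu)(\kbar(C))\to W_w$. Since the valuation at $v$ of a norm is the sum of the valuations at the points $w|v$, these maps and $\ord_v$ glue to a map
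\[
\res_v\colon Y\longrightarrow R_v.
\]
It factors through the strict henselisation at $v$.

Next define a $\Gamma$-module
\[
S=\big(A'_1(\kbar)\oplus\Div(\Cbar)\big)\big/\big\{(i_1a_\star D,\,nD)\,;\,D\in\Div(\Cbar)\big\}.
\]
It is an extension of $\Div(\Cbar)/n$ by $A'_1(\kbar)$. The maps $W_w\to S$, $(x,j)\mapsto(x(w),jw)$, are well defined because $i_1q_1=n$. They induce $\Sigma\colon\bigoplus_vR_v\to S$. As $a_\star$ kills principal divisors, the formula $\theta(g)=(0,\dv\,g)$ defines a map $\theta\colon\kbar(C)^\star/\kbar(C)^{\star n}\to S$. We claim that $\res=(\res_v)_v$ takes values in $\bigoplus_vR_v$ and that
\begin{equation}\label{eqrec}
\Sigma\circ\res=\theta\circ\pr.
\end{equation}

On $H_1\otimes\kbar(t)^\star$ both sides vanish, as principal divisors have degree $0$. Let $C'\to\Cbar$ be a connected \'etale Galois cover on which $\mathscr N$ is constant. By ($*$), the group $(W\otimes\nu)(\kbar(C))$ is generated by the norms of the elements $(x,j)\otimes g$, with $(x,j)\in\mathscr N(C')$ and $g\in\kbar(C')^\star$. Such a norm has finitely many nonzero residues, and their sum in $S$ is
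\[
\big(x_\star(\dv\,g),\ j\,\dv(N_{C'/\Cbar}\,g)\big).
\]
The first component is $0$ by Abel's theorem on $C'$. This proves \eqref{eqrec}.

\medskip
\emph{Step 4: lifting $\kappa(b)$.}
Let $f=\kappa(b)\in Q(L)=\Hom_\Gamma(H,\kbar(C)^\star/\kbar(C)^{\star n})$. For $h\in H$, the class $f(h)$ is the generic fibre of the $\mu_n$-torsor on $\Cbar$ attached to the line bundle $\pm b^\star(h)$. It is thus represented by a function with divisor $nD$, where $[D]=\pm b^\star(h)$. Our hypothesis on $\varphi$ gives
\[
\theta(f(h))=(0,nD)=(-i_1a_\star D,0)=0.
\]

Let $y\in Y$ be a lift of $f(h)$. All its residues lie in $H_1$, and their sum is $0$ by \eqref{eqrec}. Now $\res$ identifies $H_1\otimes\kbar(t)^\star$ with $H_1\otimes\Div^0(\P^1_{\kbar})$. This is the place where we use that the base curve is $\P^1$. It follows that $f(h)$ has a unique lift $z(h)\in Y$ all of whose residues vanish. By uniqueness, $h\mapsto z(h)$ is an equivariant homomorphism. In other words, we have lifted $f$ to an element
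\[
z\in\Hom_\Gamma(H,Y)=(W_0\otimes Q)(K).
\]

We claim that $\psi(z)\in H^1(K,W_0\otimes\nu)$ vanishes over the henselisation $K_v$ at every closed point $v$ of $\P^1_k$. Write $L\otimes_KK_v=\prod_{w|v}L_w$. The element $f$ is integral over each $L_w$. By the first part of \eqref{eqlocal}, applied to $P=H_1\otimes H^\vee$, it lifts to an integral element $z_w\in(W\otimes Q)(L_w)$. The difference between $z$ and the image of $(z_w)_w$ in $(W_0\otimes Q)(K_v)$ lies in $(H_1\otimes Q)(K_v)$. This difference has zero residue, so it is integral. The claim follows from the second part of \eqref{eqlocal}.

By the Hochschild--Serre spectral sequence, we may view $\psi(z)$ as an element of $H^1(k,Y)$. The claim and Shapiro's lemma show that $\res$ sends it to $0$ in $H^1(k,\bigoplus_vR_v)$. Since $\pr(\psi(z))=\psi(f)$, formula \eqref{eqrec} yields
\begin{equation}\label{eqtheta}
\theta(\psi(f))=0\quad\text{in }H^1(k,S).
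\end{equation}

\medskip
\emph{Step 5: conclusion.}
Let $\Pi\subset\Div(\Cbar)$ be the group of principal divisors, so that $\Pi/n=\kbar(C)^\star/\kbar(C)^{\star n}$. By \eqref{eqpsi} and \eqref{eqcurve}, the Bockstein of $\psi(f)\in H^1(k,\Pi/n)$ in $H^2(k,\Pi)$ is the coboundary of a class $\xi=\pm b^\star\alpha'\in H^1(k,\Pic(\Cbar))$. (We use the usual description of $\Br(C)\to H^1(k,\Pic(\Cbar))$; see \cite[(4.17)]{Sk1}.)

Choose cochains $g_\sigma\in\Pi$ and $D_\sigma\in\Div(\Cbar)$ lifting cocycles that represent $\psi(f)$ and $\xi$. After changing $D_\sigma$ by a cochain with values in $\Pi$, we may assume that $nD_\sigma-g_\sigma$ is a cocycle. As $H^1(k,\Div(\Cbar))=0$, it is of the form $(\sigma-1)D_0$. In $S$ we then have
\[
\theta(g_\sigma)=(0,nD_\sigma)-(\sigma-1)(0,D_0)=(-i_1a_\star D_\sigma,0)-(\sigma-1)(0,D_0).
\]
By \eqref{eqtheta}, the class $i_1a_\star\xi\in H^1(k,A'_1)$ therefore vanishes in $H^1(k,S)$. The map $H^1(k,A'_1)\to H^1(k,S)$ is injective, because every invariant element of $\Div(\Cbar)/n$ lifts to an invariant divisor. As $i_1$ is bijective on $\kbar$-points, we conclude that $\varphi(\alpha')=\pm a_\star\xi=0$.
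\end{proof}

\begin{remark}
The perfectness of $k$ is used in Step~2 and whenever a purely inseparable isogeny is inverted on points. The argument says nothing about torsors which become trivial over a purely inseparable extension of $k$.
\end{remark}

\section{Number fields and splittings over open subsets}\label{secapp}

\subsection{Number fields}

Let $k$ be a number field, with ring of ad\`eles $\A_k$. Let $\Sha(k,G)$ be the group of everywhere locally trivial classes in $H^1(k,G)$. Let $\Ba(X)\subseteq\Br(X)$ be the group of everywhere locally constant algebraic classes, and $X(\A_k)^{\Ba}$ the set of adelic points orthogonal to it.

\begin{theorem}\label{thnf}
Let $X$, $U$ and $G$ be as in Theorem~\ref{thformula}, over a number field $k$.
\begin{enumerate}
\item The order of $\ob(X)$ is the order of $[\Alb^1_{U/k}]$ in $H^1(k,G)/\Sha(k,G)_\dv$.
\item If $X(\A_k)\neq\varnothing$, then $\ob(X)=0$ if and only if $X(\A_k)^{\Ba}\neq\varnothing$.
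\end{enumerate}
\end{theorem}

\begin{proof}
The Hasse principle for Brauer groups gives $\Sha(k,G)\subseteq N(k,G)$. Conversely, let $v$ be a place of $k$. The points of $B(k_v)$ which are algebraic over $k$ are dense in $B(k_v)$. By Tate's local duality \cite[I.3.4 and I.3.7]{Mi1}, the image of $N(k,G)$ in $H^1(k_v,A)$ is therefore zero. By \eqref{eqtorus}, the image of $N(k,G)_\dv$ in $H^1(k_v,G)$ is zero as well. Thus $N(k,G)_\dv=\Sha(k,G)_\dv$, and (1) follows from Theorem~\ref{thformula}.

In (2), the direct implication is \cite[Theorem~2.13]{BCS}. Suppose that $X(\A_k)^{\Ba}\neq\varnothing$, and let $Z=\Alb^1_{U/k}$. Then $U(\A_k)^{\Ba}\neq\varnothing$ (see the comment after \cite[Theorem~3.3.1]{W}). Hence $Z(\A_k)^{\Ba}\neq\varnothing$, and in particular $[Z]\in\Sha(k,G)$.

Harari and Szamuely associate with each $\beta\in\Sha^1(k,M)$ a class $\iota(\beta)\in\Ba(Z)/\Br(k)$. They show that its value on adelic points is, up to sign, the Cassels--Tate pairing of $\beta$ with the element of $H^1(k,G)$ that corresponds to the class of $\EM(Z)$ \cite[Proposition~3.3 and \S4]{HS2}. This comparison needs no finiteness hypothesis. They use one to identify that element with $\pm[Z]$, which Proposition~\ref{propeps} does in general. (Changing the isomorphism $G\simeq\sExt^1(M,\Gm)$ by an automorphism of $G$ would not affect what follows.)

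So $[Z]$ lies in the kernel of the Cassels--Tate pairing $\Sha(k,G)\times\Sha^1(k,M)\to\Q/\Z$. This kernel is $\Sha(k,G)_\dv$ \cite[Theorem~0.2]{HS1}. Hence $\ob(X)=0$ by (1).
\end{proof}

The other conditional statements of \cite[\S3.3]{W} cannot be made unconditional without proving a finiteness theorem for Tate--Shafarevich groups.

\begin{corollary}
Let $k$ be a number field. The following assertions, in which $X$ ranges over all smooth proper geometrically integral $k$-varieties, are equivalent:
\begin{enumerate}
\item[(i)] the order of $\ob(X)$ is always equal to $\Pgen(X)$;
\item[(ii)] $\ob(X)=0$ always implies $\ob(X_F)=0$ for all extensions $F/k$;
\item[(iii)] for every abelian variety $A$ over $k$ and every prime $\ell$, the $\ell$-primary part of $\Sha(k,A)$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\Sha(k,A)[\ell]$ is finite, (iii) means that $\Sha(k,A)_\dv=0$ for all $A$. By \eqref{eqtorus} and Theorem~\ref{thnf}, it implies (i). By Corollary~\ref{corext}, (i) implies (ii). Assume (ii), and let $X$ be a torsor under $A$ whose class lies in $\Sha(k,A)_\dv$. By Creutz \cite[Theorem~1 and Proposition~18]{Cr}, $X$ has an adelic point orthogonal to its whole Brauer group. So $\ob(X)=0$ by Theorem~\ref{thnf}. Corollary~\ref{corext} then gives $\Pgen(X)=1$, so that $X$ is the trivial torsor.
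\end{proof}

\subsection{Splittings over open subsets}

\begin{theorem}\label{thsplit}
Let $X$ be a smooth proper geometrically integral variety over a field $k$ of characteristic $0$. There is a field extension $K/k$ with the following properties.
\begin{enumerate}
\item For every dense open subset $U\subseteq X_K$, the inclusion $\Kbar^\star\subset\Kbar[U]^\star$ has a $\Gal(\Kbar/K)$-equivariant retraction.
\item The order of $\ob(X_K)$ is $\Pgen(X_K)$, and it is a multiple of $P(X)$.
\end{enumerate}
\end{theorem}

Any curve of genus $1$ without rational points thus yields a counterexample to the implication considered in \cite[Remark~2.6]{W}.

\begin{proof}
Recall that a dense open subset $U$ determines a torsor $\mathrm T^1_U$ under a torus, which has a rational point if and only if the retraction in (1) exists \cite[Lemma~2.4.4]{Sk1}. Its formation commutes with extensions of scalars. Put $K_0=k$. Given $K_i$, let $E_i=K_i(t_i)$ for a new variable $t_i$. Let $K_{i+1}$ be the direct limit of the function fields over $E_i$ of the finite products of the torsors $\mathrm T^1_U$, where $U$ ranges over the dense open subsets of $X_{K_i}$. Let $K=\bigcup K_i$. Every open subset of $X_K$ is defined over some $K_i$, so (1) holds.

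Let $A=\Alb^0_{X/k}$, and choose $C$, $b$ and $m$ as in Lemma~\ref{lemcurve}. Let $k_1/k$ be an extension of finite degree $\delta$ with $X(k_1)\neq\varnothing$. We claim that $m\delta$ kills $N(K,A)$.

A class in $N(K,A)$ comes from some $\alpha\in H^1(K_i,A)$. A finite morphism $C\to\P^1_k$ makes $L=K_i(C)$ a finite extension of $E_i$. By the definition of $N(K,A)$, the class $\langle\alpha,b\rangle\in\Br(L)$ vanishes over the field $L\otimes_{E_i}K$. Let $F=L\otimes_kk_1$. Over any field containing $k_1$ the elementary obstruction of $X$ vanishes, so all the torsors $\mathrm T^1_U$ have rational points. Hence $F\otimes_{E_i}K$ is obtained from $F$ by taking function fields of smooth varieties with a rational point and passing to direct limits. It follows that $\Br(F)\to\Br(F\otimes_{E_i}K)$ is injective. Thus $\langle\alpha,b\rangle$ vanishes over $F$, so it is killed by $\delta$. Lemma~\ref{lemcurve} gives $m\delta\alpha=0$, which proves the claim.

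By \eqref{eqtorus}, the group $N(K,\Alb^0_{U/K})$ has finite exponent for every dense open $U\subseteq X_K$. It therefore contains no nonzero divisible subgroup. By Theorem~\ref{thformula}, the order of $\ob(X_K)$ is $\Pgen(X_K)$, which is a multiple of $P(X_K)$. Finally, a rational map from a geometrically rational variety to a torsor under an abelian variety is constant. So each map $H^1(K_i,A)\to H^1(K_{i+1},A)$ is injective, and $P(X_K)=P(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} M.~Borovoi, J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The elementary obstruction and homogeneous spaces}, Duke Math. J. \textbf{141} (2008), 321--364.

\bibitem{CS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem{Cr} B.~Creutz, \emph{There are no transcendental Brauer--Manin obstructions on abelian varieties}, arXiv:1711.01541.

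\bibitem{EGS} P.~Engel, O.~de Gaay Fortman and S.~Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, preprint, 2025.

\bibitem{EW} H.~Esnault and O.~Wittenberg, \emph{On abelian birational sections}, J. Amer. Math. Soc. \textbf{23} (2010), 713--724.

\bibitem{vH} J.~van Hamel, \emph{Lichtenbaum--Tate duality for varieties over $p$-adic fields}, J. reine angew. Math. \textbf{575} (2004), 101--134.

\bibitem{HS1} D.~Harari and T.~Szamuely, \emph{Arithmetic duality theorems for $1$-motives}, J. reine angew. Math. \textbf{578} (2005), 93--128.

\bibitem{HS2} D.~Harari and T.~Szamuely, \emph{Local-global principles for $1$-motives}, Duke Math. J. \textbf{143} (2008), 531--557.

\bibitem{HS3} D.~Harari and T.~Szamuely, \emph{Galois sections for abelianized fundamental groups}, Math. Ann. \textbf{344} (2009), 779--800.

\bibitem{Mi1} J.~S.~Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

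\bibitem{Mi2} J.~S.~Milne, \emph{Jacobian varieties}, in: Arithmetic geometry (Storrs, 1984), Springer, 1986, 167--212.

\bibitem{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

\bibitem{Sk1} A.~N.~Skorobogatov, \emph{Torsors and rational points}, Cambridge Tracts in Mathematics \textbf{144}, Cambridge University Press, 2001.

\bibitem{Sk2} A.~N.~Skorobogatov, \emph{On the elementary obstruction to the existence of rational points}, Math. Notes \textbf{81} (2007), 97--107.

\bibitem{Vo} C.~Voisin, \emph{Cycle classes on abelian varieties and the geometry of the Abel--Jacobi map}, arXiv:2212.03046.

\bibitem{W} O.~Wittenberg, \emph{On Albanese torsors and the elementary obstruction}, Math. Ann. \textbf{340} (2008), 805--838; arXiv:math/0611284.

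\end{thebibliography}
\end{document}
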